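# The mismatched distortion-rate function is uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder describes a memoryless source to a decoder over a rate-limited link, and the two have different objectives. When the encoder commits first, the value of this game has a single-letter formula. When the decoder commits first, the value is the mismatched distortion-rate function, whose characterization has been open since 1997. We prove that no algorithm approximates this function, even for finite alphabets, rational data and a noiseless link. In particular, it has no computable single-letter or finite-letter formula. The same holds for Lapidoth's original model with post-processing, and for the decoder's best Nash equilibrium when neither player commits.

## 1. Introduction

### 1.1 The problem

An *instance* consists of finite alphabets $\mathcal U,\mathcal V$, a source law $P$, an encoder utility $\varphi(u,v)$, a decoder distortion $d(u,v)\ge0$, and a rate $R$. The data $P,\varphi,d$ are rational and $2^R$ is an integer. Logarithms are binary, and $h_2$ is the binary entropy.

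A *scheme* of length $n$ maps $U^n\sim P^n$ to a message $m$, and $m$ to an output $V^n$. Both maps may be random. Its *rate* is $\frac1n\log(\text{number of messages})$. Its *law* $Q$ is the average of the laws of $(U_i,V_i)$. Put $\varphi(u^n,m)=\sum_i\mathbb E[\varphi(u_i,V_i)\mid m]$. The scheme's *regret* is
$$\tfrac1n\,\mathbb E\Big[\max_{m'}\varphi(U^n,m')-\varphi(U^n,m)\Big].$$

The *mismatched distortion-rate function* $D$ is the infimum, over $n$ and decoders of rate at most $R$, of the largest value of $\mathbb E_Qd$ among encoders with zero regret. To cover other conventions, define:

- $D^+$: the same quantity with deterministic decoders, that is, codebooks.
- $D^-=\lim_{\varepsilon\downarrow0}\inf\{\mathbb E_Qd:\ \text{rate}\le R+\varepsilon,\ \text{regret}\le\varepsilon\}$.

Then $D^-\le D\le D^+$. The versions with other tie-breaking rules, or with the excess-distortion criterion of [5], also lie between $D^-$ and $D^+$.

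### 1.2 Previous work

Le Treust and Tomala [1] studied this game with the encoder committing first, and later gave a complete single-letter solution of that case [2].

With the decoder committing first, the problem is due to Lapidoth [3]. He gave a single-letter achievable bound, showed that it is not tight, and showed that its multi-letter versions converge to the truth. Kanabar and Scarlett [5] improved the bound by superposition and parallel coding. Le Treust and Tomala [6] gave a single-letter converse that is tight in some cases. Without a rate limit, the problem is the linked mechanism design problem of [9]. See [4] for a survey. The preprints [7, 8] announce general single-letter formulas, but these fail on an example of Lapidoth (Section 9).

Uncomputability is known for channels with memory [10], and undecidability for network coding [11]. The use of such results to exclude finite-letter formulas appears in [12]. I know of no earlier result of this kind for a classical memoryless point-to-point problem with finite alphabets.

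### 1.3 Results

A real function $F$ of the instance is *lower semicomputable* if some algorithm lists exactly the pairs (instance, rational $q$) with $q<F$. Every function that can be approximated to any requested precision is lower semicomputable.

**Theorem 1.** No function $F$ with $D^-\le F\le D^+$ is lower semicomputable. An oracle approximating such an $F$ decides the halting problem.

Three consequences follow.

1. **There is no formula of the usual kind.** Consider a minimization over finitely many auxiliary variables with computably bounded alphabets, whose objective and non-strict constraints are built from entropies and expectations. Its value is lower semicomputable by compactness. So no such formula, single-letter or finite-letter, equals $D$.
2. **There is no computable rate of convergence.** The best codebook of each length can be found by search. So no computable function of the instance and $\varepsilon$ bounds the length needed to come within $\varepsilon$ of $D^+$.
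3. **There is no complete converse method.** Every sound, recursively enumerable proof system fails to prove some true statement $D>q$.

We also treat two related models.

- In Lapidoth's original model, the designer chooses a codebook and a post-processing map. The encoder maximizes $\varphi$ over codewords, with adversarial tie-breaking, and $d$ is measured after post-processing. Let $D_{\rm pp}$ be the infimum of the expected distortion.
- Without commitment, let $D_{\rm Nash}$ be the infimum of $\mathbb E_Qd$ over all $n$ and all Nash equilibria of the game with $2^{nR}$ messages.

**Theorem 2.** Neither $D_{\rm pp}$ nor $D_{\rm Nash}$ is lower semicomputable.

**Idea of the proof.** The intended code announces sums $Y_i+X_{\sigma(i)}$. Here $X$ is a bit sequence, $Y$ has a large alphabet, and $\sigma$ is a permutation. For an arbitrary code, the encoder's incentives force "announcement minus $Y$" to be a function of $X$ alone. The rate limit makes this function injective. Single-letter checks then force it to be a coordinate permutation, and force different permutations to compose correctly. A good code therefore contains a finite group action with prescribed statistics, and the existence of such actions is undecidable.

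## 2. Tools

Let $G$ be a ball of positive radius around the identity $e$ in a finitely generated free group. Let $\mathcal C$ be a family of subsets of $G$. Call $(G,\mathcal C)$ *satisfiable* if, for every $\varepsilon>0$, the free group has an action $g\mapsto\sigma_g$ on a nonempty finite set such that
$$\{g\in G:\sigma_g(i)=i\}\in\mathcal C$$
for at least a $1-\varepsilon$ fraction of the points $i$.

**Theorem A** (Bowen, Chapman, Lubotzky and Vidick [13]; Bowen, Chapman and Vidick [14]). There is an algorithm mapping each Turing machine to a pair $(G,\mathcal C)$ that is satisfiable if and only if the machine halts.

These papers, building on [15], construct a subgroup test whose sofic value is $1$ exactly when the machine halts. Take $G$ to contain all queried words, and let $\mathcal C$ consist of the subsets passing every challenge of positive probability.

**Theorem B** (Friedgut, Kalai and Naor [16]). A function $\{\pm1\}^n\to\{\pm1\}$ with Fourier weight at least $1-\varepsilon$ on level one agrees with some $\pm x_j$ outside a fraction $O(\varepsilon)$ of inputs. The implied constant is absolute.

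We also use the bounded-differences inequality [17] and the following lemma, whose tensorization step is standard.

**Lemma 3.** Let $\Omega_1,\dots,\Omega_n$ be independent variables on a finite set, each taking every value with probability at least $\pi$. Let $F_1,\dots,F_k$ be maps on that set. Suppose the graph joining $x$ and $y$ whenever some $F_j(x)=F_j(y)$ is connected. Then every finitely valued random variable $S$ satisfies
$$H(S)\le 9\pi^{-4}\sum_jH\big(S\mid F_j(\Omega_1),\dots,F_j(\Omega_n)\big).$$

*Proof.* Work in nats. Let $\mu$ be the law of $\Omega_i$, let $\nu=\rho\mu$ be another law, and put $\rho_j=\mathbb E_\mu[\rho\mid F_j]$. By Pinsker's inequality,
$$\Delta_j:=\mathrm{KL}(\nu\|\mu)-\mathrm{KL}(F_j\nu\|F_j\mu)=\mathrm{KL}(\nu\|\rho_j\mu)\ge\tfrac12\pi^2\|\rho-\rho_j\|_\infty^2 .$$
By connectivity, the oscillation of $\rho$ is at most $2\pi^{-1}\max_j\|\rho-\rho_j\|_\infty$. Hence
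$$\mathrm{KL}(\nu\|\mu)\le\operatorname{Var}_\mu\rho\le8\pi^{-4}\sum_j\Delta_j.$$

Apply this to the law of $\Omega_i$ given $(S,\Omega^{i-1})$ and average. Write $F_j^n$ for the sequence of images. Independence gives
$$I(S;\Omega_i\mid\Omega^{i-1})\le8\pi^{-4}\sum_jI(S,\Omega^{i-1};\Omega_i\mid F_j(\Omega_i))\le8\pi^{-4}\sum_jI(S;\Omega_i\mid\Omega^{i-1},F_j^n).$$
Sum over $i$ and add $H(S\mid\Omega^n)\le H(S\mid F_1^n)$. ∎

## 3. The construction

Fix $(G,\mathcal C)$.

### Links and ports

Let $\mathcal X=\{A\}\cup\{\Pi^h:h\in G\}$, for now a set of names. A *link* is a pair $\kappa=(g,X)$ with $g\in G$ and
$$X\in\{B\}\cup\mathcal X\cup\{X'\wedge B:X'\in\mathcal X\}.$$
Let $K$ be the number of links and put $L=2K$. Choose an even $M\ge100L$, and write $[M]=\{0,\dots,M-1\}$.

The *ideal variables* are two fair bits $A,B$ and a uniform $Y^\kappa\in[M]$ for each link, all independent. Set $\Pi^h=Y^{(h,A)}\bmod2$.

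Each link $\kappa=(g,X)$ has two *ports*, called partners. The *wide* port has ideal value $Y^\kappa$, and the *narrow* port has ideal value $X$. Number the ports $1,\dots,L$. Write $\bar a$ for the partner of $a$, and $b^a$ for the ideal value of $a$.

### Parameters

Put $\lambda=M^{-3}$ and $w_0=1/4$. For $a=1,\dots,L$, choose integer powers of two $w_a,p_a$ with
$$w_a\le w_{a-1}/8,\qquad p_a\le\min(\lambda,w_{a-1}/2).$$
Put $\delta_a=w_{a-1}/4$. Any such choice of $M$ and $(w_a,p_a)_a$ is *admissible*.

### The source

The *comb* is the subset of the $(t,r)$-plane formed by the teeth $[M]\times[0,10M^2]$ and the spine $[0,M-1]\times\{10M^2\}$.

For port $a$, subdivide the comb into edges of length $w_{a-1}$. A *state* of port $a$ is an incident pair (vertex, edge). Its position $(t,r)$ is the point of the edge at distance $w_a$ from the vertex. The *rest state of* $j\in[M]$ is the state with vertex $(j,0)$.

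A source letter is generated as follows, with independent randomness at each step.

1. Draw the ideal variables, and hence $b=(b^a)_a$.
2. With probability $1-\lambda$ let $c=b$. Otherwise draw $c$ uniformly from $[M]^L$.
3. For each $a$, with probability $1-p_a$ let $\Omega^a$ be the rest state of $c^a$. Otherwise let $\Omega^a$ be a uniform state.
4. Draw a fair sign $Z_{a,l}$ for every ordered pair of ports with $l\ne\bar a$.

The source letter is $U=(\Omega,Z)$. Put $\zeta^l=\sum_{a\ne\bar l}\delta_aZ_{a,l}$, so that $|\zeta^l|<1/8$.

### Outputs and utility

An output letter consists of a label at every port, a set $C\subseteq G$, and a bit $O^{g,h}$ for all $g,h\in G$ with $hg\in G$. A label is either a *sum* $s\in\{0,\dots,2M-2\}$ or a *pair* $(\beta,\beta')\in[M]^2$.

At a port with position $(t,r)$ and perturbation $\zeta$, define a *reading* $S$ and a utility:

| Label | Reading $S$ | Utility |
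|---|---|---|
| $s$ | $s-t$ | $1+2ts-s^2/2+\zeta S$ |
| $(\beta,\beta')$ | $\beta'$ | $r-(t-\beta)^2+\zeta S$ |

The utility $\varphi$ is the sum over all ports. Write $S^l(u,v)$ for the reading at port $l$, and $W^\kappa$ for the reading at the wide port of $\kappa$. Let $t^*$ be the $t$-coordinate at the narrow port of $(e,A)$. The rate is
$$R=K\log(M+2).$$

### Constraints

For $l\ne\bar a$, an *$(a,l)$-coarsening* $F$ of $U$ deletes $Z_{a,l}$ and replaces $\Omega^a$ either by its vertex or by its edge. Put $\varphi_F(f,v)=\mathbb E_P[\varphi(U,v)\mid F=f]$ and $\eta=2(L+1)^2\lambda$.

Let $\mathcal Q$ be the rational polytope of laws on $\mathcal U\times\mathcal V$ satisfying the following.

**(Q1)** For each $(a,l)$-coarsening, $\mathbb E[\varphi(U,V)-\varphi_F(F,V)]\le12Mw_a$.

**(Q2)** For each port $a$, the probability that it has a sum label and height $r>10M^2-1$ is at most $w_a$.

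**(Q3)** The probability that any of the following checks fails is at most $\eta$:

- all labels are sums, and all $W^\kappa$ are bits;
- $W^{g,X\wedge B}=W^{g,X}\wedge W^{g,B}$ for $g\in G$ and $X\in\mathcal X$;
- $O^{g,h}=W^{g,\Pi^h}\oplus W^{hg,A}$ whenever $g,h,hg\in G$;
- $C\in\mathcal C$, and $W^{g,A}=t^*$ for all $g\in C$.

**(Q4)** $\mathbb E\sum_{g\in G\setminus C}\big(2\cdot\mathbf 1\{W^{g,A}=t^*\}-1\big)\le|G|\eta$.

Let $\mathcal Q'$ be obtained by doubling each of these upper bounds. It contains a neighborhood of $\mathcal Q$ in the simplex.

**Proposition 4 (completeness).** If $(G,\mathcal C)$ is satisfiable, then $D^+\le\max_{Q\in\mathcal Q}\mathbb E_Qd$ for all admissible parameters and all $d$.

**Proposition 5 (soundness).** If $(G,\mathcal C)$ is not satisfiable, then for some admissible parameters no scheme with rate at most $K\log(M+3)$ and regret at most $w_L$ has its law in $\mathcal Q'$.

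**Proof of Theorem 1.** Given a machine, form $(G,\mathcal C)$ by Theorem A.

Suppose the machine does not halt, and take the parameters of Proposition 5. Consider the closure of the set of laws of schemes obeying its rate and regret bounds. This set is convex, because schemes can be concatenated, and it is disjoint from $\mathcal Q$. Strict separation gives a rational $d$ with $D^->\max_{\mathcal Q}\mathbb E_Qd$, where an empty maximum is $-\infty$. Adding a constant makes $d\ge0$.

Together with Proposition 4, this shows that the machine does not halt if and only if
$$F>\max_{Q\in\mathcal Q}\mathbb E_Qd$$
for some admissible parameters and some rational $d\ge0$. These choices can be enumerated, and the right side is a rational linear program. If $F$ were lower semicomputable, the non-halting machines would be recursively enumerable, which is false.

With an approximation oracle, running this search in parallel with the machine decides halting. ∎

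## 4. Proof of completeness

To *join* two partner ports, possibly at different coordinates, means to allow them only the labels $(s,s)$ or $((\beta,\beta'),(\beta',\beta))$.

**Lemma 6.** Join ports $a$ and $\bar a$ with data $(t,r,\zeta)$ and $(t',r',\zeta')$. Let $\beta$ and $\beta'$ be the elements of $[M]$ nearest to $t+\zeta'/2$ and $t'+\zeta/2$.

1. On a tooth, $\beta=t$. In general $\beta$ is unique, is the same for the two states of an edge, and does not depend on the signs $Z_{k,\bar a}$ with $k>a$.
2. The total utility has a unique maximizer. It is the sum $t+t'$ if $r+r'<2+(t+t')^2$, and the pair $(\beta,\beta')$ otherwise. In both cases the readings at $a$ and $\bar a$ are $\beta'$ and $\beta$.

*Proof.* (1) The claim for teeth follows from $|\zeta'|<1/8$. On the spine, $t$ lies at distance $w_a$ from an end of an edge of length $w_{a-1}$. In $\zeta'/2=\frac12\sum_{k\ne a}\delta_kZ_{k,\bar a}$, the terms with $k<a$ are multiples of $w_{a-1}$. The remaining terms total less than $w_a$ in absolute value. Half-integers are multiples of $w_{a-1}$, so (1) follows.

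(2) Completing squares shows that $(\beta,\beta')$ is the best pair. If either port is on the spine, this pair earns at least $10M^2-2-M/4$, while every sum earns at most $2+4M^2+M/2$.

If both ports are on teeth, the best sum is $t+t'$. It earns $2+(t+t')^2+\zeta t'+\zeta't$, while the best pair earns $r+r'+\zeta t'+\zeta't$. There is no tie, because $r+r'$ is an odd multiple of $w_{\max(a,\bar a)}$. ∎

**The codebook.** Take an action on $N$ points in which all but a $\lambda$ fraction of the fixed-point patterns lie in $\mathcal C$. Use the points as coordinates. The codebook consists of all words obeying these rules:

- For each link $(g,X)$, the wide port at $i$ is joined to the narrow port at $\sigma_g(i)$.
- $C_i=\{g\in G:\sigma_g(i)=i\}$.
- $O_i^{g,h}$ is the parity of the label at the wide port of $(h,A)$ at coordinate $\sigma_g(i)$. It is $0$ if that label is a pair.

The encoder's problem separates over joined ports, so Lemma 6 gives its unique best response. We check that the resulting law lies in $\mathcal Q$.

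**(Q2)** By Lemma 6, sums occur only at heights below $2+4M^2$.

**(Q3) and (Q4).** Call a coordinate *regular* if every port is in the rest state of its ideal value. This fails with probability at most $(L+1)\lambda$. So, except with probability $(L+1)^2\lambda$, coordinate $i$ and all coordinates joined to it are regular.

In that case all labels at $i$ are sums, $t_i^*=A_i$, and $W_i^{g,X}=X_{\sigma_g(i)}$. Also
$$O^{g,h}_i=\Pi^h_{\sigma_g(i)}\oplus A_{\sigma_h\sigma_g(i)}.$$
This gives (Q3). For $g\notin C_i$, the bits $A_i$ and $A_{\sigma_g(i)}$ are independent, which gives (Q4).

**(Q1)** Resample $U_i$ given $F_i$, obtaining $\tilde U_i$, and leave the other coordinates unchanged. Let $\tilde V$ be the new best response, and put $\Delta(v)=\varphi(U_i,v)-\varphi(\tilde U_i,v)$. By exchangeability, the left side of (Q1) at coordinate $i$ is
$$\mathbb E\Delta(V_i)=\tfrac12\mathbb E[\Delta(V_i)-\Delta(\tilde V_i)].$$
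Changing first the sign and then the state gives
$$\Delta(v)=\delta_a(Z_{a,l}-\tilde Z_{a,l})S^l(U_i,v)+\Delta_1(v).$$
Here $\Delta_1$ depends only on the label at port $a$. Its absolute value is at most $5M$ times the distance moved along the comb. In particular $|\Delta|\le2M$.

Consider the ports joined to ports $a$ and $l$ of coordinate $i$. Except with probability $w_a$, each of these whose index exceeds $a$ is in a rest state. The exceptional event contributes at most $2Mw_a$. Assume it does not occur.

By Lemma 6 and $\bar l\ne a$, the reading at port $l$ is unchanged by resampling. Moreover $S^l(U_i,\tilde V_i)=S^l(\tilde U_i,\tilde V_i)$, since sums occur only where resampling preserves $t$. So the first term of $\Delta$ cancels in $\Delta(V_i)-\Delta(\tilde V_i)$.

- For a vertex coarsening, $|\Delta_1|\le10Mw_a$.
- For an edge coarsening, the label at port $a$ is unchanged, so $\Delta_1$ cancels too. Indeed, $\beta$ and $\beta'$ are unchanged by Lemma 6(1). If either port is on the spine, the label stays a pair. Otherwise $r'$ is a multiple of $w_{a-1}$ or equals $w_{\bar a}<w_a$, so $r+r'$ crosses no integer.

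This proves (Q1).

**The rate.** A codeword is determined by its wide labels. Each is a sum in $\{0,\dots,M\}$ except with probability at most $\varepsilon=2(L+1)\lambda$. Since $M\ge100L$, its entropy is at most
$$\log(M+1)+h_2(\varepsilon)+\varepsilon\log(2M^2)<\log(M+2).$$
Take the product of $k$ copies of the codebook and keep the $2^{kNR}$ likeliest words. With probability tending to one, the encoder's unique optimum is kept and is therefore chosen. Proposition 4 follows. ∎

## 5. Incentives force locality

Now consider an arbitrary scheme. From here on, symbols such as $A,b^l,\Omega^a$ denote sequences of length $n$.

To handle random decoders, take independent uniform variables $\omega_i\in[0,1)$ and set
$$\bar S^l_i=\sum_v\Pr(V_i=v\mid m)\,S^l(U_i,v),\qquad \hat S^l_i=\lfloor\bar S^l_i+\omega_i\rfloor .$$
Let $\Gamma$ consist of all the signs $Z$, all the $\omega_i$, and the decoder's private randomness. It is independent of the ideal variables, $c$ and $\Omega$ jointly. The output is a function of $(m,\Gamma)$.

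**Proposition 7.** For every admissible $M$, the other parameters can be chosen so that every scheme with law in $\mathcal Q'$ and regret at most $w_L$ satisfies
$$H(\hat S^l\mid b^{\bar l},\Gamma)\le n/M\qquad\text{for every port }l.$$

*Proof.* **Step 1: a coarsening nearly determines the reading.** Fix an $(a,l)$-coarsening and drop the superscript $l$. We use a sequential coupling, in the spirit of Marton [18].

Let $\mathcal P_i=(F^n,\omega^n,\hat S_1,\dots,\hat S_{i-1})$. Using fresh randomness, draw a conditionally independent copy $(\bar S_i',\hat S_i')$ of $(\bar S_i,\hat S_i)$ given $\mathcal P_i$. Put $\tilde Z_i=\operatorname{sign}(\hat S_i-\hat S_i')$, using a fresh fair sign in case of a tie.

The earlier signs $\tilde Z^{i-1}$ are functions of $\mathcal P_i$ and earlier fresh randomness. So $\tilde Z_i$ is fair given $(\mathcal P_i,\tilde Z^{i-1})$. Thus $\tilde Z^n$ is uniform and independent of $F^n$.

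Let $\varepsilon_i=\Pr(\hat S_i\ne\hat S'_i)$. On this event, $|\bar S_i-\bar S_i'|$ is at least the distance from $\bar S_i+\omega_i$ to $\mathbb Z$. That distance is uniform on $[0,1/2]$. By symmetry,
$$\mathbb E[\tilde Z_i\bar S_i]=\tfrac12\mathbb E\big[|\bar S_i-\bar S'_i|\,\mathbf 1\{\hat S_i\ne\hat S'_i\}\big]\ge\varepsilon_i^2/8.\tag{1}$$

Form $\tilde U_i$ from $F_i$, the sign $\tilde Z_i$, and a state of port $a$ freshly drawn from its conditional law given $F_i$. Then $\tilde U^n\sim P^n$, so the regret bound gives
$$\mathbb E\varphi(\tilde U^n,m)\le\mathbb E\max_{m'}\varphi(\tilde U^n,m')\le\mathbb E\varphi(U^n,m)+nw_L.\tag{2}$$
The left side equals $\sum_i\mathbb E[\varphi_F(F_i,V_i)+\delta_a\tilde Z_iT_i]$, where
$$T_i=\sum_v\Pr(V_i=v\mid m)\,\mathbb E_P[S^l(U,v)\mid F=F_i].$$

The reading is determined by $(F,v)$ outside the event in (Q2), and it always varies by at most $1$ given $(F,v)$. So the average of $\mathbb E|T_i-\bar S_i|$ is at most $2w_a$. Combining (1), (2) and the doubled (Q1),
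$$\frac1{8n}\sum_i\varepsilon_i^2\le\frac{25Mw_a}{\delta_a}+2w_a .$$
Fano's inequality gives $H(\hat S_i\mid\mathcal P_i)\le h_2(\varepsilon_i)+\varepsilon_i\log(3M)$. Summing over $i$,
$$H(\hat S^l\mid F^n,\Gamma)\le n\,\theta(M,w_{a-1},w_a),\tag{3}$$
where $\theta\to0$ as $w_a\to0$ with its other arguments fixed. This bound does not depend on $n$ or on later parameters.

**Step 2: removing one port.** Fix $\gamma>0$ and choose the parameters in the order $p_1,w_1,p_2,w_2,\dots$. The number $N_a$ of states of port $a$ depends only on $M$ and $w_{a-1}$. Choose $p_a$ so that $h_2(p_a)+p_a\log N_a\le\gamma$.

Write $\Omega^{-a}$ for the states of all other ports. Given $(\Omega^{-a},\Gamma)$, the variables $\Omega_i^a$ are independent, and every state has probability at least $p_a/N_a$. The vertex and edge maps connect all states. By Lemma 3 and (3), a small enough $w_a$ ensures
$$H(\hat S^l\mid\Omega^{-a},\Gamma)\le\gamma n\qquad(l\ne\bar a).$$
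Since $H(\Omega^k\mid c^k)\le\gamma n$ for every $k$, it follows that $H(\hat S^l\mid c^{-a},\Gamma)\le L\gamma n$.

**Step 3: removing all ports except the partner.** Apply Lemma 3 to the vectors $c_i$, conditionally on $(c^{\bar l},\Gamma)$. Use the maps "delete entry $a$" for $a\ne\bar l$, and $\pi=\lambda M^{-L}$. This gives
$$H(\hat S^l\mid c^{\bar l},\Gamma)\le9\pi^{-4}L^2\gamma n.$$
Choose $\gamma$, depending only on $M$ and $L$, to make this at most $n/(2M)$. Finally,
$$H(c^{\bar l}\mid b^{\bar l})\le n\big(h_2(\lambda)+\lambda\log M\big)\le n/(2M).\qquad∎$$

## 6. A rigidity lemma

In this section $n\to\infty$. A subset of a finite space is *large* if its density is $2^{-o(n)}$. Write $x\approx y$ if the Hamming distance is $o(n)$, uniformly over the set under discussion. For permutations, $\sigma\approx\tau$ means that they differ at $o(n)$ points. Put $(x\circ\sigma)_i=x_{\sigma(i)}$.

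The bounded-differences inequality gives two facts.

**(C1)** If $\mathcal A\subseteq\{0,1\}^n$ is large, the mean distance from a uniform point to $\mathcal A$ is $o(n)$. If also $\mathcal B$ has density at least $1/2$, then at least half of $\mathcal A$ lies within distance $o(n)$ of $\mathcal B$.

**(C2)** Fix permutations $\sigma,\tau$ and weights $|e_i|\le1$. For all but an $o(1)$ fraction of the points $x$ of any large set,
$$\sum_ie_i(-1)^{x_{\sigma(i)}\oplus x_{\tau(i)}}=\sum_{i:\,\sigma(i)=\tau(i)}e_i+o(n).$$
In particular, if $(x\circ\sigma)\oplus(x\circ\tau)\approx z$ on a large set for a fixed $z$, then $\sigma\approx\tau$. To see this, take $e_i=(-1)^{z_i}$.

**Lemma 8.** Let $E\subseteq\{0,1\}^n\times\{0,1\}^n$ be large, and let $f_1,f_2$ map $\{0,1\}^n$ to itself. Suppose that, as $(x,y)$ ranges over $E$, the two members of each of the following pairs determine each other:
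$$x\leftrightarrow f_1(x),\qquad y\leftrightarrow f_2(y),\qquad x\wedge y\leftrightarrow f_1(x)\wedge f_2(y).$$
Then there is a permutation $\sigma$ with $f_1(x)\approx x\circ\sigma$ and $f_2(y)\approx y\circ\sigma$ on a large subset of $E$.

*Proof.* **Step 1: common neighborhoods.** We use dependent random choice [19]. View $E$ as a bipartite graph of density at least $\alpha=2^{-\gamma n}$, with $1/n\le\gamma=o(1)$. At least an $\alpha/2$ fraction of the $y$ have neighborhoods of density at least $\alpha/2$.

Among these, keep the $y$ adjacent to all of $k=\lceil3/\sqrt\gamma\rceil$ independent uniform points $x$. The expected number kept is at least $2^n(\alpha/2)^{k+1}=2^{n-o(n)}$. The expected number of kept pairs whose common neighborhood has density below $2^{-\sqrt\gamma n}$ is at most $4^n2^{-3n}\le1$.

Delete one point from each such pair. For some outcome this leaves a large set $\mathcal A$ in which every pair has a large common neighborhood.

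**Step 2: distances are preserved.** Identify vectors with their supports. Fix $y,y'\in\mathcal A$, with common neighborhood $\mathcal N$. On $\mathcal N$, the restriction of $x$ to $y\cup y'$ and the restriction of $f_1(x)$ to $f_2(y)\cup f_2(y')$ determine each other.

Both $\mathcal N$ and $f_1(\mathcal N)$ are large. A large set has $2^{|J|-o(n)}$ restrictions to any set $J$ of coordinates. Therefore
$$|f_2(y)\cup f_2(y')|=|y\cup y'|+o(n).$$
This includes the case $y=y'$. Since $\operatorname{dist}(y,y')=2|y\cup y'|-|y|-|y'|$, the map $f_2$ preserves all distances on $\mathcal A$ up to $o(n)$.

**Step 3: finding the permutation.** Let $f(y)$ be the value of $f_2$ at a point of $\mathcal A$ nearest to $y$. By (C1), every coupling $(y,y')$ with uniform marginals satisfies
$$\mathbb E\operatorname{dist}(f(y),f(y'))=\mathbb E\operatorname{dist}(y,y')+o(n).\tag{4}$$

Let $a_j$ be the level-$j$ Fourier weight of $y\mapsto(-1)^{f(y)_i}$, averaged over $i$. Applying (4) to $\rho$-correlated inputs gives $\sum_j\rho^ja_j=\rho+o(1)$. The choices $\rho=0$ and $\rho=1/2$ give $a_0=o(1)$ and then $a_1=1-o(1)$.

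By Theorem B, there are a map $\sigma$ on the coordinates and a vector $z$ such that
$$\mathbb E\operatorname{dist}\big(f(y),(y\circ\sigma)\oplus z\big)=o(n).$$
Apply (4) with $y'$ obtained by flipping all coordinates outside the image of $\sigma$. It follows that the image has size $n-o(n)$. So we may take $\sigma$ to be a permutation.

At least half of all $y$ are within $o(n)$ of $\mathcal A$ and satisfy $f(y)\approx(y\circ\sigma)\oplus z$. By (C1) and Step 2, $f_2(y)\approx(y\circ\sigma)\oplus z$ on at least half of $\mathcal A$.

There are only $2^{o(n)}$ possible error patterns. After changing $z$, equality therefore holds on a large subset of $\mathcal A$. Its points have large neighborhoods, so equality holds on a large subset of $E$.

Repeat Steps 1–3 on that subset with the roles exchanged. On a large subset of $E$ we then have, for permutations $\sigma,\tau$,
$$f_1(x)=(x\circ\tau)\oplus z',\qquad f_2(y)=(y\circ\sigma)\oplus z.$$

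**Step 4: the two maps agree.** Call $i$ *bad* if $\sigma(i)\ne\tau(i)$ or $(z_i,z_i')\ne(0,0)$. Suppose there are $j$ bad indices. Choose at least $j/3$ of them with pairwise disjoint sets $\{\sigma(i),\tau(i)\}$.

Let $(x,y)$ be uniform and condition on $x\wedge y$. The chosen bits
$$(x_{\tau(i)}\oplus z'_i)\wedge(y_{\sigma(i)}\oplus z_i)$$
are conditionally independent. If $x\wedge y$ vanishes on $\{\sigma(i),\tau(i)\}$, neither value of the $i$th bit has conditional probability above $8/9$. These vanishing events are independent, and each has probability at least $9/16$.

So the chosen bits equal any prescribed function of $x\wedge y$ with probability at most $(15/16)^{j/3}$. By hypothesis they equal such a function on a large set. Hence $j=o(n)$. ∎

## 7. Proof of soundness

For each $M$, take the parameters of Proposition 7. Suppose that for every $M$ some scheme has rate at most $K\log(M+3)$, regret at most $w_L$, and law in $\mathcal Q'$. We show that $(G,\mathcal C)$ is satisfiable.

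Let $M\to\infty$ with $G$ fixed. By repeating each scheme, we may assume $n\to\infty$. Write $X\preceq X'$ if $H(X\mid X',\Gamma)=o(n)$.

### Step 1: relations on a link

For a port $l$, let $\mu_i$ be the conditional mean, given $m$, of its label at coordinate $i$, counting pairs as $0$. Pair labels and irregular coordinates have average probability $O(\lambda)$. So the average of $\mathbb E|\bar S_i^l+b_i^l-\mu_i|$ is $O(M\lambda)=O(M^{-2})$.

It follows that $\hat S^l_i+b^l_i=\lfloor\mu_i+\omega_i\rfloor$ except with average probability $O(M^{-2})$. Fano's inequality and Proposition 7 give
$$\hat S^l+b^l\preceq m,\qquad\hat S^l\preceq b^{\bar l}.\tag{5}$$

For a link with ideal values $Y,X$, put $q_i=\Pr(W_i=1\mid U^n,m)$ and $\hat W_i=\lfloor q_i+\omega_i\rfloor\in\{0,1\}$. By (Q3), $\hat W_i$ equals the rounded reading $\hat S_i$ at the wide port except with average probability $O(M^{-2})$. Applying (5) at both ports,
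$$\hat W\preceq X,\qquad Y+\hat W\preceq m,\qquad X\preceq(m,Y).\tag{6}$$

### Step 2: the rate forces injectivity

By (6), $Y\preceq(m,X)$ on every link. Apply this first to the links $(h,A)$, which recovers every $\Pi^h$, and then to the other links. The family $\mathbf Y=(Y^\kappa)_\kappa$ therefore satisfies $\mathbf Y\preceq(m,A,B)$. Thus
$$nK\log(M+3)\ge I(m;A,B,\mathbf Y\mid\Gamma)=I(m;A,B\mid\Gamma)+nK\log M-o(n),$$
and so $I(m;A,B\mid\Gamma)=o(n)$.

Suppose a link satisfies $I(m;X\mid\Gamma)=o(n)$. By (6), $X\preceq(m,\hat W)$, and hence
$$H(X\mid\hat W,\Gamma)\le H(X\mid m,\hat W,\Gamma)+I(m;X\mid\Gamma)+H(\hat W\mid X,\Gamma)=o(n).$$
This applies whenever $X$ is a function of $(A,B)$.

In particular $A\preceq\hat W^{h,A}$. Reducing $Y+\hat W$ modulo $2$ gives $\hat W^{h,A}\preceq(m,\Pi^h)$. Therefore
$$H(\Pi^h,B\mid m,\Gamma)\ge H(A,B\mid m,\Gamma)-o(n)=2n-o(n).$$
So $I(m;\Pi^h,B\mid\Gamma)=o(n)$, and the argument applies to all remaining links. On every link,
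$$\hat W\preceq X\preceq\hat W.\tag{7}$$

### Step 3: removing decoder randomization

If $X\in\mathcal X\cup\{B\}$, then $X$ is uniform, and (7) gives $\sum_iH(\hat W_i\mid\omega_i)\ge n-o(n)$. By Pinsker's inequality, the average of $\mathbb E[\hat W_i(\omega_i-\frac12)]$ is $o(1)$. Direct integration shows that this expectation equals $\frac12\mathbb E[q_i(1-q_i)]$. Thus $q_i(1-q_i)$ has average mean $o(1)$.

The same holds for the links $(g,X\wedge B)$. Indeed, take two independent draws of $V_i$ given $(U^n,m)$. With average probability $1-o(1)$, they agree in $W^{g,X}$ and $W^{g,B}$ and both pass (Q3). They then agree in $W^{g,X\wedge B}$.

Since $\Pr(W_i\ne\hat W_i)\le2\mathbb E[q_i(1-q_i)]+\Pr(W_i\notin\{0,1\})$, we have $W_i=\hat W_i$ with average probability $1-o(1)$ on every link.

We may therefore replace $W$ by $\hat W$, and $t^*$ by $A$, in the checks. The expected number of failed checks is $o(n)$. Also $\mathbb E\Psi\le o(n)$, where
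$$\Psi=\sum_{g\in G}\ \sum_{i:\,g\notin C_i}(-1)^{\hat W_i^{g,A}\oplus A_i}.$$

### Step 4: passing to a large set

If $X\preceq X'$, Markov's inequality shows that, with probability $1-o(1)$, $X$ is among the $2^{o(n)}$ likeliest values given $(X',\Gamma)$. On that event, $X$ is a function of $X'$, $\Gamma$ and an index with $2^{o(n)}$ values.

Apply this to the finitely many relations in (E1) and (E2) below, whose $\preceq$ versions follow from Steps 1–3. Intersect these events with the event that only $o(n)$ checks fail. The intersection has probability $1-o(1)$, and the conditional mean of $\Psi$ on it is at most $o(n)$. Since $|\Psi|\le|G|n$, it has a subevent of probability $\Omega(1/n)$ on which $\Psi\le o(n)$.

Fix a value of $\Gamma$ and then values of the indices, retaining conditional probability $2^{-o(n)}$. The ideal configuration $\xi=(A,B,\mathbf Y)$ is uniform given $\Gamma$. So the configurations that occur form a large set $\mathcal E$. Choose one outcome for each of them. On $\mathcal E$:

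- **(E1)** For $X\in\mathcal X\cup\{B\}$, the sequences $\hat W^{g,X}$ and $X$ determine each other. For $X\in\mathcal X$, so do $\hat W^{g,X}\wedge\hat W^{g,B}$ and $X\wedge B$.
- **(E2)** $(m,A,B)$ determines $\xi$. The message $m$ determines $C$, $O$ and every $\Pi^h\oplus\hat W^{h,A}$.
- **(E3)** The checks fail at $o(n)$ coordinates, and $\Psi\le o(n)$.

### Step 5: extracting the action

Fix $g\in G$ and $X\in\mathcal X$. Since $M$ is even, all fibres of the map $\xi\mapsto(X,B)$ have equal size. Let $E$ consist of the pairs whose fibre within $\mathcal E$ has at least half the average size. Then $E$ is large, and every large subset of $E$ has a large preimage in $\mathcal E$. Apply Lemma 8 to $E$ and shrink $\mathcal E$ accordingly.

Do this for each $(g,X)$ in turn. For fixed $g$, every resulting permutation $\sigma$ satisfies $\hat W^{g,B}\approx B\circ\sigma$. By (C2), they all agree up to $o(n)$ points. We obtain permutations $\sigma_g$ and a large set on which
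$$\hat W^{g,X}\approx X\circ\sigma_g\qquad(g\in G,\ X\in\mathcal X).$$

This set has $4^nM^{Kn}2^{-o(n)}$ elements, and there are at most $M^{Kn}2^{o(n)}$ messages. By (E2), we can fix a message for which $A$ still ranges over a large set. Now $C$, $O$ and $\Pi^h\oplus\hat W^{h,A}$ are constant.

The check on $O^{g,h}$ shows that
$$(A\circ\sigma_h\circ\sigma_g)\oplus(A\circ\sigma_{hg})$$
is within $o(n)$ of a constant vector. By (C2),
$$\sigma_h\circ\sigma_g\approx\sigma_{hg}\qquad(g,h,hg\in G).\tag{8}$$

Apply (C2) to $\sigma_g$ and the identity, with weights $\mathbf 1\{g\in C_i\}$. The last check in (Q3) shows that only $o(n)$ indices have $g\in C_i$ and $\sigma_g(i)\ne i$. With weights $\mathbf 1\{g\notin C_i\}$, the bound $\Psi\le o(n)$ shows that only $o(n)$ indices have $g\notin C_i$ and $\sigma_g(i)=i$. Therefore, for all but $o(n)$ indices,
$$\{g\in G:\sigma_g(i)=i\}=C_i\in\mathcal C.$$

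Finally, let each free generator $s$ act by $\sigma_s$. By (8), $\sigma_e\approx\mathrm{id}$ and $\sigma_{s^{-1}}\approx\sigma_s^{-1}$. By induction on word length, every $g\in G$ acts as $\sigma_g$ outside $o(n)$ points. So $(G,\mathcal C)$ is satisfiable. This proves Proposition 5 and completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Fix an instance $\mathcal I$. Choose a prime $q\ge|\mathcal V|$ and a positive integer $T\ge2\max d$. Identify $\mathcal V$ with a subset of $\mathbb F_q$.

Define an instance $\mathcal I_{q,T}$ with rate $R+\log q$. Its source is $(U,X)$, where $X$ is an independent uniform point of $\mathbb F_q^2$. Its outputs are the lines $\ell$ whose slope $v(\ell)$ lies in $\mathcal V$. Its utility and distortion are
$$\varphi(u,v(\ell))+\mathbf 1\{x\in\ell\},\qquad d(u,v(\ell))+T\,\mathbf 1\{x\notin\ell\}.$$
Let $D_*$ be $D_{\rm pp}$ or $D_{\rm Nash}$. We prove
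$$D^-(\mathcal I)\le\sup_{q,T}D_*(\mathcal I_{q,T})\le D^+(\mathcal I).\tag{9}$$
If $D_*$ were lower semicomputable, the middle term would be too, contradicting Theorem 1.

**Upper bound.** Given a codebook for $\mathcal I$, offer every sequence of lines whose slopes form a codeword. The encoder picks optimal slopes, and lines through the points $X_i$. This proves the bound for $D_{\rm pp}$.

Now break ties by a fixed order on slope sequences. Given the message, $X_i$ is uniform on the announced line. Outputting another line incurs an expected penalty of at least $T(1-1/q)\ge\max d$. So these strategies form a Nash equilibrium. Unused messages can be assigned duplicate codewords.

**Lower bound.** Fix $q$, let $T\to\infty$, and take schemes within $1/T$ of $D_*(\mathcal I_{q,T})$. Let $\ell_i$ be the line that enters the utility, and $\hat\ell_i$ the line that enters the distortion. They coincide in the Nash model. By the upper bound, the average of $\Pr(X_i\notin\hat\ell_i)$ is $O(1/T)$.

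In the post-processing model, break ties by a fixed order. This cannot increase the distortion, and the post-processing may then be taken deterministic. We claim that
$$\Pr(X_i\notin\ell_i)\le q^2\Pr(X_i\notin\hat\ell_i).$$
Fix all source variables except $X_i$. Suppose a message is selected at a point outside its line $\ell_i$. Moving $X_i$ onto that line raises this message's utility by $1$, and any other utility by at most $1$. So the message is also selected at every point of $\ell_i$. These $q+1$ points cannot all lie on $\hat\ell_i$, which proves the claim.

Thus, in both models, the average probability $\varepsilon$ that $X_i\notin\ell_i\cap\hat\ell_i$ tends to zero. Let $\theta$ be the average probability that $\ell_i\ne\hat\ell_i$. Distinct lines share at most one point, so Fano's inequality gives
$$I(m;X^n)\ge n\big((1+\theta)\log q-o(1)\big).$$
Since $H(m)\le n(R+\log q)$, we obtain
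$$H(m\mid X^n)\le n(R+o(1)),\qquad\theta\le R/\log q+o(1).$$

For each value $x^n$, construct a scheme for $\mathcal I$. Keep the messages with $\sum_i\Pr(x_i\notin\ell_i\mid m)\le\sqrt\varepsilon\,n$, and decode each to the slopes of its lines $\ell_i$. If none qualifies, keep one arbitrary message. Run the original encoder, replacing any discarded message by a fixed kept one.

With probability at least $1-\sqrt\varepsilon$, the original message qualifies. It is then within $\sqrt\varepsilon\,n$ of the best kept message for $\varphi$. Averaged over $x^n$, these schemes have regret $o(1)$, message entropy at most $n(R+o(1))$, and distortion at most
$$D_*(\mathcal I_{q,T})+\theta\max d+o(1).$$

Concatenate them, repeat the result many times, and discard atypical messages. This gives rate $R+o(1)$, at a further cost $o(1)$ in regret and distortion. Letting $T\to\infty$ and then $q\to\infty$ proves (9). ∎

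## 9. Remarks

**The announced formulas.** Define $C(R)=\inf_{Q_{WV}}\max\mathbb E\,d$, where $W$ has bounded alphabet. The maximum is over couplings of $U$ and $W$ that maximize $\mathbb E\varphi$ subject to $I(U;W)\le R$, with $U-W-V$ Markov. The preprint [7] asserts that $D=C$. The preprint [8] asserts that $D$ is the convex envelope of $C$.

Both fail on Lapidoth's parallel source [3, 5]. There $U$ is a pair of fair bits, $d$ is Hamming distance, $-\varphi$ is Hamming distance with unequal positive weights, and $0<R<2$. Product codebooks attain Shannon's distortion-rate function, which is strictly convex.

If either formula attained it too, a limit of near-optimal choices would be a coupling that is optimal for the encoder at rate $R$ and achieves Shannon's bound. Given $W$, the source would then be the uniform pair $V$ seen through two independent binary symmetric channels with equal crossover probabilities. Lower the crossover probability of the heavier bit and raise the other, keeping $I(U;W)$ fixed. This preserves both marginals and increases $\mathbb E\varphi$, a contradiction.

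**Scope.** A noiseless link is a special case of the memoryless channel in [1], so the results carry over to noisy channels. The alphabets in the reduction grow with the Turing machine. The theorems therefore do not exclude formulas for particular small alphabets. They also make no claim about mismatched channel capacity.
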